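\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\eps{\varepsilon}
\newcommand\Prb{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The width of the connectivity window in the $k$-nearest neighbours model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{n,k}$ be the $k$-nearest neighbours graph on a Poisson process of intensity $1$ in a square of area $n$. It becomes connected at $k\sim c_*\log n$, for a constant $c_*$. Falgas-Ravry and Walters proved that, for $n>\eps^{-\gamma}$, the probability of connectivity rises from $\eps$ to $1-\eps$ within $C\log(1/\eps)$ values of $k$. We show that the width of this window is
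\[c_*\log(1/\eps)+O\bigl(\sqrt{\log(1/\eps)}\bigr),\]
so that the optimal constant in their theorem is the critical constant itself. We also give the asymptotics of both halves of the window for $\eps$ as small as $e^{-cn}$. As an application we show that, for $2\le s=o(\log n)$, passing from connectivity to $s$-connectivity takes $(c_*+o(1))(s-1)\log\frac{\log n}{s-1}$ further neighbours.
\end{abstract}

\section*{Introduction}
Take a Poisson process of intensity $1$ in the square $S_n=[0,\sqrt n]^2$, and let $S_{n,k}$ be the undirected graph in which every point is joined to the $k$ points nearest to it (or to all the others, if there are fewer than $k$). We regard the empty graph as connected. For $0<q<1$ put
\[k_n(q)=\min\{k\ge0:\ \Prb(S_{n,k}\text{ is connected})\ge q\}.\]
The transition to connectivity is centred at the median $\mu_n=k_n(1/2)$, and its \emph{width} is
\[w_n(\eps)=k_n(1-\eps)-k_n(\eps).\]
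An event holds \emph{with high probability} (whp) if its probability tends to $1$.

Xue and Kumar~\cite{XK} showed that $\mu_n$ has order $\log n$. Balister, Bollob\'as, Sarkar and Walters~\cite{BBSW1,BBSW2} proved that there is a critical constant $c_*\ge0.3043$: the graph $S_{n,\lfloor c\log n\rfloor}$ is whp disconnected if $c<c_*$ and whp connected if $c>c_*$. Walters~\cite{W} showed that $c_*\le0.4125$. Settling a conjecture from~\cite{BBSW1}, Falgas-Ravry and Walters~\cite{FRW} then bounded the width independently of $n$. They found absolute constants $C$ and $\gamma$ such that
\begin{equation}\label{e:frw}
w_n(\eps)\le C\log(1/\eps)\qquad\text{for all }n>\eps^{-\gamma}.
\end{equation}
The value of $C$ given by their proof exceeds $1000$. A `bluntness' converse to~\eqref{e:frw} appears as an unproved assumption in Remark~1 of Falgas-Ravry's paper~\cite{FR} on the Poisson distribution of the small components.

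Our main result gives the optimal constant in~\eqref{e:frw}, together with the matching converse. All implied constants in this paper are absolute.

\begin{theorem}\label{t:main}
There is a constant $\gamma_*>0$ such that, for all $0<\eps\le1/3$ and all $n\ge\eps^{-\gamma_*}$,
\[w_n(\eps)=c_*\log(1/\eps)+O\bigl(\sqrt{\log(1/\eps)}\bigr),\]
and such that this fails for every smaller positive exponent. The bound $w_n(\eps)=O(\log(1/\eps))$ holds with no restriction on $n$.
\end{theorem}

This follows from a description of the two halves of the window. The lower half is exponentially shorter than the upper half. For very small $\eps$ the upper half is governed by the corners and sides of $S_n$, which contribute two further constants $c_0$ and $c_1$.

\begin{theorem}\label{t:tails}
There are constants $c_0>c_*$, $0<c_1<2c_*$ and $C$ with the following property. If $0<\eps\le1/3$, $L=\log(1/\eps)$ and $n\ge CL$, then
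\begin{align*}
\mu_n&=c_*\log n+O\bigl(\sqrt{\log n}\bigr),\\
\mu_n-k_n(\eps)&=c_*\log L+O\bigl(\sqrt{\log L}\bigr),\\
k_n(1-\eps)-\mu_n&=\max\bigl\{c_*L,\ c_1L-(c_*-\tfrac{c_1}2)\log n,\ c_0L-c_*\log n\bigr\}+O(\sqrt L).
\end{align*}
\end{theorem}

Falgas-Ravry and Walters used~\eqref{e:frw} to prove a conjecture from~\cite{BBSW3}: for $s=o(\log n)$, adding $O(s\log\log n)$ to $k$ turns whp connectivity into whp $s$-connectivity. We find the increment that is actually needed.

\begin{theorem}\label{t:sconn}
There are constants $\eta,C>0$ such that the following holds. Let $2\le s=s(n)\le\eta\log n$, and put
\[\sigma=(s-1)\log\frac{\log n}{s-1}.\]
Then whp the least $k$ for which $S_{n,k}$ is $s$-connected differs from $\mu_n+c_*\sigma$ by at most $C(s+\sqrt\sigma)$.
\end{theorem}

In the Gilbert disc model the obstacles to connectivity are isolated vertices, and Penrose~\cite{P} obtained a Gumbel law for the threshold. In our model the shape of the obstacles is unknown, and our proofs do not identify it or evaluate $c_*$. Theorem~\ref{t:tails} shows that the threshold has, to leading order, both tails of a Gumbel law of scale $c_*$. We have not proved an exact limit law, which would require the error in Theorem~\ref{t:ratio} below to tend to zero when $j$ is fixed and $k\to\infty$.

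\subsection*{Outline of Paper}
Section~1 expresses $-\log\Prb(S_{n,k}\text{ is connected})$, up to a constant factor, in terms of the probabilities $p(k)$ of certain local events.

Section~2 contains the geometric lemma on which the argument rests. A small component and its complement can be enlarged to regions with short boundaries, inside which new points may be placed freely.

In Section~3 we compare $p(k+j)$ with $p(k)$. Colouring a configuration at random with two colours gives an upper bound on $p(k+j)$, and superposing two configurations gives a lower bound. Theorems~\ref{t:main} and~\ref{t:tails} follow.

Section~4 proves Theorem~\ref{t:sconn}.

\section{Reduction to local obstacles}
The reduction of connectivity to local events is due to~\cite{BBSW2}, and was refined in~\cite{FRW}. We need a version that is valid when $k$ is not of order $\log n$, so we give the details. Lengths will be scaled so that the process has intensity about $k$.

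Write $D(z,r)$ for the open disc with centre $z$ and radius $r$. Given a partition $(X,Y)$ of a finite pointset $\cP$ into non-empty parts, put $D_x=D(x,\dist(x,Y))$ for $x\in X$ and $D_y=D(y,\dist(y,X))$ for $y\in Y$. The partition is a \emph{$k$-split} if each of these discs contains more than $k$ points of $\cP$. When all distances are distinct, this says exactly that no edge of the $k$-nearest neighbours graph joins $X$ to $Y$. As observed in~\cite{FRW},
\begin{equation}\label{e:delete}
\text{deleting at most $t\le k$ points from a $k$-split leaves a $(k-t)$-split.}
\end{equation}

Let $U=[0,M]^2$, where $M$ is a constant chosen below. Let $J=[M/4,3M/4]$ and $J'=[0,3M/4]$. The three \emph{cores}
\[K_2=J\times J,\qquad K_1=J\times J',\qquad K_0=J'\times J'\]
will model the interior, a side and a corner of $S_n$. Let $A^d_k$ be the event that a pointset $\cP\subset U$ has a $k$-split $(X,Y)$ with $X\subset K_d$. Write $\Prb_\lambda$ for the law of the Poisson process of intensity $\lambda$ in $U$, and set
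\[p_d(\lambda,k)=\Prb_\lambda(A^d_k),\qquad p_d(k)=p_d(k,k).\]
We omit $d$ when an argument applies to all three values.

Call $\cP\subset U$ \emph{tame} (for the intensity $\lambda$) if every closed disc of radius $g$ contains at most $\lambda/2$ of its points, and every disc $D(z,R)$ with $z\in U$ contains at least $2\lambda$. Here $g$ and $R$ are given by the next lemma. A tame set has $O(\lambda)$ points, and for $k\ge\lambda/2$ each of its $k$-splits has $\dist(X,Y)>g$.

\begin{lemma}\label{l:crude}
There are constants $0<g\le1\le R$ and $b>0$ such that, for each fixed $M\ge100R$, all sufficiently large $\lambda$ and all $\lambda/2\le k\le\lambda$,
\[\Prb_\lambda(\cP\text{ is not tame})\le e^{-100\lambda}\qquad\text{and}\qquad e^{-81\lambda}\le p(\lambda,k)\le e^{-b\lambda}.\]
\end{lemma}
\begin{proof}
Every closed disc of radius $g$ meeting $U$ lies in one of a fixed finite family of discs of radius $2g$. Each of these has more than $\lambda/2$ points with probability at most $(8e\pi g^2)^{\lambda/2}$. Every $D(z,R)$ with $z\in U$ contains a square of a fixed grid on $U$ with mesh between $R/4$ and $R/2$. Each such square has fewer than $2\lambda$ points with probability at most $4^\lambda e^{-R^2\lambda/32}$. The first claim follows on taking $g$ small and $R$ large.

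For the lower bound, place an $11\times11$ array of unit squares at the centre of $U$. With probability at least $e^{-81\lambda}$, the central square and the $40$ squares of the outer ring each have more than $\lambda$ points, and the other $80$ are empty. Let $X$ be the set of points in the central square. Then $D_x\supset X$ for $x\in X$. If $y\in\cP\setminus X$ and $x\in X$ is nearest to $y$, then the segment $xy$ meets the ring at a point $z$, and $D_y\supset D(z,4)$ contains a square of the ring. So $A_k$ occurs.

For the upper bound, fix a grid on $U$ with mesh between $g/8$ and $g/4$. Take a closest pair $x\in X$, $y\in Y$ in a $k$-split of a tame set. The open disc with diameter $xy$ is empty, and so
\begin{equation}\label{e:empty}
\text{every tame set in $A_k$ misses a square of this grid.}
\end{equation}
Hence $p(\lambda,k)=O(e^{-g^2\lambda/64})$.
\end{proof}

Now put
\[\delta=g^2/128,\qquad h=\lceil400/\delta\rceil,\qquad H=\lceil20h^2(R+1)/g\rceil,\qquad M=100H.\]
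From here on $k\ge k_0$, a sufficiently large constant. Suppose that $n\ge M^2k$, and rescale $S_n$ to $S=[0,N]^2$, where $N=\sqrt{n/k}\ge M$. The process now has intensity $k$.

We use the following subintervals of $[0,N]$: the two end intervals $[0,M]$ and $[N-M,N]$, with cores $[0,3M/4]$ and $[N-3M/4,N]$; and the ordinary intervals $[iM/4,iM/4+M]$, $i\in\mathbb Z$, whose cores are their middle halves. A \emph{box} is a product of two such intervals, and its core is the product of their cores. It has \emph{type} $d$ if $d$ of its factors are ordinary, and it is then a copy of $U$ with core $K_d$. There are $O(N^d)$ boxes of type $d$, among which $\Omega(N^d)$ have disjoint interiors. Every subset of $S$ of diameter at most $M/4$ lies in the core of some box.

\begin{lemma}\label{l:local}
Let $\cP\subset S$ be finite, and let $X\subset\cP$ lie in the core of a box $V$. Suppose that every disc $D(z,R)$ with $z\in V$ contains more than $i$ points of $\cP\cap V$. Then $(X,\cP\setminus X)$ is an $i$-split of $\cP$ if and only if $(X,(\cP\cap V)\setminus X)$ is an $i$-split of $\cP\cap V$.
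\end{lemma}
\begin{proof}
Some corner of $V$ is further than $R$ from the core, so $(\cP\cap V)\setminus X$ is non-empty. All points of $S$ within $2R$ of the core lie in $V$. Hence the two partitions have the same discs of radius less than $R$, containing the same points.

A disc of radius at least $R$ in either partition contains some $D(z,R)$ with $z\in V$, and so has more than $i$ points. Indeed, if its centre $y$ is in $V$, take $z=y$. Otherwise let $x\in X$ be nearest to $y$, and take $z$ on the segment $xy$ at distance $R$ from $x$.
\end{proof}

Divide $S$ into equal square \emph{cells} of side between $g/8$ and $g/4$. A cell is \emph{sparse} if it has at most $\delta k$ points; this has probability at most $e^{-\delta k/4}$. A \emph{patch} is an $H\times H$ array of cells. It is \emph{poor} if it contains at least $h$ sparse cells; this has probability $O(e^{-100k})$. We call a box tame if the set of points in it is tame.

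\begin{lemma}\label{l:small}
Suppose that every box is tame and no patch is poor, and let $T$ be a set of at most $\delta k$ vertices. Then all components of $S_{n,k}-T$ but one have diameter at most $M/4$.
\end{lemma}
\begin{proof}
By tameness all edges are shorter than $R$, and vertices in equal or adjacent cells are joined. Call a row or column of a patch \emph{full} if it has no sparse cell. The vertices of $S_{n,k}-T$ in the full rows and columns of a patch lie in a single component. Two patches differing by a shift of one cell share a full row or column, so this component is the same for all patches.

The remaining vertices occupy fewer than $h^2$ cells of any patch. Let $x$ be one of them, and choose a patch containing $S\cap D(x,h^2(R+1))$. If the component of $x$ met $h^2$ cells, then by exploring it from $x$ we would find $h^2$ such cells inside this patch. So it meets fewer, and its diameter is at most $h^2(R+1)\le M/4$.
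\end{proof}

Define
\[\Lambda_d(k)=(n/k)^{d/2}p_d(k),\qquad\Lambda(k)=\Lambda_0(k)+\Lambda_1(k)+\Lambda_2(k).\]

\begin{theorem}\label{t:global}
For $k_0\le k\le n/M^2$ we have $-\log\Prb(S_{n,k}\text{ is connected})=\Theta(\Lambda(k))$.
\end{theorem}
\begin{proof}
A box of type $d$ is tame and satisfies $A^d_k$ with probability at least $p_d(k)/2$. If it does, then $S_{n,k}$ is disconnected, by Lemma~\ref{l:local}. Using disjoint boxes, we see that the probability of connectivity is at most $\exp(-\Omega(\Lambda_d(k)))$ for each $d$.

For the converse, consider the events that a given box is not tame, that a given box satisfies $A_k$, and that a given patch is poor. If none occurs, then $S_{n,k}$ is connected, by Lemmas~\ref{l:local} and~\ref{l:small}. These events $E_i$ have a dependency graph of bounded degree. By Lemma~\ref{l:crude} their probabilities are uniformly small and have sum $O(\Lambda(k))$. The Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS}, with weights $2\Prb(E_i)$, shows that none occurs with probability at least $\prod_i(1-2\Prb(E_i))\ge\exp(-O(\Lambda(k)))$.
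\end{proof}

\section{Small components can be filled in}
By~\eqref{e:delete} it is easy to pass from large $k$ to small $k$. To go the other way we must add points, and the difficulty is that each new point needs enough neighbours on its own side. We show that this is automatic if the new point has old points close to it in all directions. A related argument, adding points to an empty tile next to an occupied one, appears in~\cite{FR}.

\begin{lemma}\label{l:fill}
There is a constant $\ell$ with the following property. Let $(X,Y)$ be a partition of a finite subset of $U$ with $\dist(X,Y)>g$. Then there are closed sets $\hat X$ and $\hat Y$, with $X\subset\hat X\subset\conv X$, $Y\subset\hat Y\subset\conv Y$ and $\dist(\hat X,\hat Y)\ge g/2$, such that:
\begin{enumerate}
\item[(a)] $\dist(z,\hat Y)=\dist(z,Y)$ for every $z\in\hat X$;
\item[(b)] for every $z\in\hat X$ there is an $x\in X$ with $D_x\cap\hat X\subset D(z,\dist(z,Y))$;
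\item[(c)] the boundaries of $\hat X$ and $\hat Y$ lie on one curve of length at most $\ell$.
\end{enumerate}
Moreover (a) and (b) also hold with $X$ and $Y$ exchanged.
\end{lemma}
\begin{proof}
Cover the plane by a constant number of closed cones $\Gamma_i$ with apex $0$ and a fixed angle $\theta\le g/(8M)$. For a finite set $Z$, let
\[Z^*=\bigcap_i(Z-\Gamma_i)=\{z:\ z+\Gamma_i\text{ meets $Z$ for every $i$}\}.\]
Every closed half-plane through $0$ contains some $\Gamma_i$, so $Z\subset Z^*\subset\conv Z$. Divide $U$ into a constant number of squares $B$ of diameter at most $g/4$, and put
\[\hat X=\bigcup_B(X\cap B)^*,\qquad\hat Y=\bigcup_B(Y\cap B)^*.\]
Then $\dist(\hat X,\hat Y)\ge g/2$. Also, for every $z\in\hat X$ and every unit vector $u$, there is a point
\begin{equation}\label{e:surround}
z+tv\in X\qquad\text{with}\quad 0\le t\le g/4,\quad\|v\|=1,\quad\|v-u\|\le\theta,
\end{equation}
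and similarly for $\hat Y$.

(a) Let $w\in\hat Y$. Apply~\eqref{e:surround} at $w$, in the direction of $z$, to obtain $y=w+tv\in Y$. Then $\|z-y\|^2\le\|z-w\|^2-t\|z-w\|+t^2\le\|z-w\|^2$.

(b) Let $y=z+ru$ be a point of $Y$ nearest to $z$, where $\|u\|=1$ and $g/2\le r\le2M$. Let $x=z+tv$ be given by~\eqref{e:surround}. Suppose that $w\in\hat X$ lies outside $D(z,r)$, so that
\[\rho:=\|w-z\|^2-r^2=\|w-y\|^2+2r\langle u,w-y\rangle\ge0.\]
Since $\|w-y\|\ge g/2\ge2r\theta$, we have
\[\langle v,w-y\rangle\le\frac{\rho-\|w-y\|^2}{2r}+\theta\|w-y\|\le\frac\rho{2r}.\]
Therefore
\[\|w-x\|^2-\|y-x\|^2=\rho-2t\langle v,w-y\rangle\ge\rho(1-t/r)\ge0,\]
and so $w\notin D_x$.

(c) If $Z$ is finite and non-empty, then the boundary of $Z-\Gamma_i$ is the graph of a function with Lipschitz constant $\cot(\theta/2)$, over a line perpendicular to the axis of $\Gamma_i$. So the boundaries of $\hat X$ and $\hat Y$ are covered by a bounded number of arcs, each of bounded length and meeting $U$. Join these arcs together.
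\end{proof}

We call the curve in (c) the \emph{outline} of $(X,Y)$. We extend our notation by writing $D_z=D(z,\dist(z,Y))$ for $z\in\hat X$, and $D_z=D(z,\dist(z,X))$ for $z\in\hat Y$.

\begin{corollary}\label{c:add}
Let $(X,Y)$ be a $k$-split witnessing $\cP\in A_k$, with $\dist(X,Y)>g$. Let $\cR\subset(\hat X\cup\hat Y)\setminus\cP$ be a finite set with at least $i$ points in every $D_x$, $x\in\cP$. Then $\cP\cup\cR\in A_{k+i}$.
\end{corollary}
\begin{proof}
Partition $\cP\cup\cR$ into its parts in $\hat X$ and in $\hat Y$. The first part lies in the core, which is convex. By~(a), the disc of a point $z$ in this partition is $D_z$. For $x\in X$, the disc $D_x$ misses $\hat Y$, so it contains more than $k+i$ points of the first part. By~(b), so does $D_z$ for every $z\in\hat X$. The same holds for the second part.
\end{proof}

Enlarge $\ell$ so that $\ell\ge4\pi M$; then the circles $\partial D_z$ also have length at most $\ell$. Given an integer $m$, divide $U$ into $m^2$ closed square \emph{tiles} of side $M/m$. For a curve of length at most $\ell$, take its image under the nearest-point projection onto $U$, and let its \emph{strip} be the union of the tiles within distance $5M/m$ of this image. The projection does not increase distances, so the strip contains every tile within $5M/m$ of the curve. A strip is a connected union of $O(m)$ tiles. By the usual count of connected sets in a graph of bounded degree,
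\begin{equation}\label{e:strips}
\text{there are $e^{O(m)}$ strips, each of area $O(1/m)$.}
\end{equation}
Strips around circles were used in~\cite{BBSW2} with $m$ constant. We also begin with $m$ constant.

\begin{lemma}\label{l:step}
There is a constant $C_0\ge1$ such that, for all $k\ge k_0$ and $0\le t\le k/2$,
\[p(k,k-t)\le C_0^t\,p(k)\qquad\text{and}\qquad C_0^{-1}\le\frac{p(k+1)}{p(k)}\le C_0.\]
\end{lemma}
\begin{proof}
Since $A_{k+1}\subset A_k$, it is enough to show that, for large $\lambda$ and $\lambda/2\le k\le\lambda$,
\[p(\lambda,k)=O\bigl(p(\lambda+1,k+1)\bigr)\qquad\text{and}\qquad p(\lambda+1,k+1)=O\bigl(p(\lambda,k+1)\bigr).\]
The density of $\Prb_{\lambda+1}$ with respect to $\Prb_\lambda$ is $e^{-M^2}(1+1/\lambda)^{|\cP|}$, which is bounded on tame sets. With Lemma~\ref{l:crude}, this gives the second estimate.

For the first, choose a constant $m$ so large that, with $\Prb_\lambda$-probability $1-O(e^{-100\lambda})$, every strip has at most $\lambda/4$ points. With probability at least $p(\lambda,k)/2$, the set $\cP$ has this property, is tame, and has a $k$-split $(X,Y)$ witnessing $A_k$. Each $D_x$ then has more than $\lambda/2$ points, so one of them lies neither in the strip of the outline nor in that of $\partial D_x$. The tile of this point is contained in $D_x\cap(\hat X\cup\hat Y)$.

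Let $\cR$ be an independent Poisson process of intensity $1$ in $U$. With probability bounded away from zero, it meets every tile contained in $\hat X\cup\hat Y$ and no other tile. In that case $\cP\cup\cR\in A_{k+1}$, by Corollary~\ref{c:add}.
\end{proof}

We can now control much thinner strips, using the idea from~\cite{FRW} of deleting points from an overpopulated region. We shall use the Mecke formula~\cite[Theorem~4.4]{LP} in the following form: under $\Prb_k$, the expected number of ordered $t$-tuples of distinct points in a region $\Sigma$ whose deletion leaves a set in an event $A$ is $(k\area\Sigma)^t\,\Prb_k(A)$.

\begin{lemma}\label{l:light}
There is a constant $C_1$ such that the following holds whenever $C_1\le m\le2\sqrt k$. With $\Prb_k$-probability at least $p(k)/4$, the set $\cP$ is tame, belongs to $A_k$, and has at most $C_1k/m$ points in every strip.
\end{lemma}
\begin{proof}
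Let $t=\lfloor C_1k/(2m)\rfloor$. For large $C_1$ we have $k/2\ge t\ge C_1k/(4m)\ge C_1m/16$. Suppose that $A_k$ occurs and a strip $\Sigma$ has at least $2t$ points. By~\eqref{e:delete}, there are at least $t^t$ ordered $t$-tuples in $\Sigma$ whose deletion leaves a set in $A_{k-t}$. By Lemma~\ref{l:step} and~\eqref{e:strips}, this has probability at most
\[\Bigl(\frac{k\area\Sigma}{t}\Bigr)^tp(k,k-t)\le\Bigl(\frac{O(1)}{C_1}\Bigr)^tp(k)\le e^{-C_1m/16}p(k),\]
provided $C_1$ is large. For large $C_1$ the sum of these bounds over the $e^{O(m)}$ strips is at most $p(k)/4$. Now apply Lemma~\ref{l:crude}.
\end{proof}

\section{The width of the window for $S_{n,k}$}
It was shown in~\cite{BBSW2} that the probability of a local obstacle in the interior has an exponential rate of decay. The key to our results is that the same rate is visible over every interval of values of $k$, with an error depending only on the length of the interval.

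\begin{theorem}\label{t:ratio}
For $d=0,1,2$ there is a constant $c_d>0$ such that, for all $k\ge k_0$ and $j\ge0$,
\[\log\frac{p_d(k)}{p_d(k+j)}=\frac j{c_d}+O(\sqrt j).\]
\end{theorem}

We need two standard tools. The first is Finner's inequality~\cite{F}: if $f_1,\dots,f_k$ are non-negative functions of a family of independent random variables, and each variable is an argument of exactly $j$ of the functions, then
\begin{equation}\label{e:finner}
\E\prod_if_i^{1/j}\le\prod_i(\E f_i)^{1/j}.
\end{equation}
The second is a sampling bound.

\begin{lemma}\label{l:sample}
Let $\cP$ be a finite set in the plane, and form $\cR$ by keeping each point independently with probability $\theta$. Then
\[\E\sup_D\bigl||\cR\cap D|-\theta|\cP\cap D|\bigr|=O\bigl(\sqrt{\theta|\cP|}\bigr),\]
where the supremum is over all discs.
\end{lemma}
\begin{proof}
Discs have bounded VC dimension, so Dudley's inequality gives $\E\sup_D|\sum_{z\in Z\cap D}\xi_z|=O(\sqrt{|Z|})$ for any finite set $Z$ and independent uniform signs $\xi_z$; see~\cite[Section~8.3]{V}. By symmetrisation, the expectation in the lemma is at most $2\,\E\sup_D|\sum_{z\in\cR\cap D}\xi_z|=O(\E\sqrt{|\cR|})$, which is $O(\sqrt{\theta|\cP|})$.
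\end{proof}

In the next two lemmas $j_0$ is a sufficiently large constant.

\begin{lemma}\label{l:upper}
For $j_0\le j\le k$ we have $p(k+j)\le e^{O(\sqrt j)}p(k)p(j)$.
\end{lemma}
\begin{proof}
Take a process of intensity $k+j$, and colour each point red with probability $j/(k+j)$ and blue otherwise. The red and blue points form independent processes of intensities $j$ and $k$.

With probability at least $p(k+j)/2$, the uncoloured set is tame and has a split $(X,Y)$ witnessing $A_{k+j}$. Condition on such a set. By Lemma~\ref{l:sample} there is an integer $t=O(\sqrt j)$ such that, with probability at least $1/2$, the number of red points in every disc is within $t$ of its mean. The same is then true of the blue points. Thus each $D_x$ has more than $j-t$ red points and more than $k-t$ blue points, all on the same side as $x$. We have $t\le j/2$ if $j_0$ is large. Restricting $(X,Y)$ to either colour can only enlarge the discs, so the red set is in $A_{j-t}$ and the blue set is in $A_{k-t}$. By independence and Lemma~\ref{l:step},
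\[\tfrac14p(k+j)\le p(k,k-t)\,p(j,j-t)\le C_0^{2t}p(k)p(j).\qedhere\]
\end{proof}

For the lower bound we wish to superpose a red and a blue configuration. They must have the same shape, and we shall see that prescribing the shape accurately enough costs only a factor $e^{O(\sqrt j)}$.

\begin{lemma}\label{l:lower}
For $j_0\le j\le k$ we have $p(k+j)\ge e^{-O(\sqrt j)}p(k)^{1+j/k}$.
\end{lemma}
\begin{proof}
Use the tiling with $m=\lceil\sqrt j\,\rceil$. Given a $k$-split $(X,Y)$ of a tame set, let $X^+$ and $Y^+$ be the unions of the tiles meeting $\hat X$ and $\hat Y$ respectively; these are disjoint if $j_0$ is large. Let $W^+=X^+\cup Y^+$, and let $W$ be the union of the tiles contained in $\hat X\cup\hat Y$. Call $(X^+,Y^+,W)$ the \emph{pattern} of the split. Note that $W^+\setminus W$ lies in the strip of the outline.

There are only $e^{O(m)}$ patterns. Indeed, there are $e^{O(m)}$ choices for the strip of the outline, and boundedly many possibilities for each tile in it. The other tiles form $O(m)$ connected pieces, since each piece touches the strip. Each piece lies inside $\hat X$, inside $\hat Y$, or outside both.

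For a given pattern, let $E$ be the event that $\cP$ is tame, has at most $C_1k/m$ points in every strip, and has a split with this pattern witnessing $A_k$. By Lemma~\ref{l:light}, we can fix a pattern for which
\begin{equation}\label{e:popular}
\Prb_k(E)\ge e^{-O(\sqrt j)}p(k).
\end{equation}
Put $D'_z=D(z,\dist(z,Y^+))$ for $z\in X^+$ and $D'_z=D(z,\dist(z,X^+))$ for $z\in Y^+$. For a finite set $\cR$, define
\[F(\cR)=\min_{z\in W^+}|\cR\cap W\cap D'_z|,\qquad\Delta(\cR)=\max\{j-F(\cR),0\}.\]
If $\cP\in E$, then $D'_x\subset D_x$ for all $x\in\cP$. So Corollary~\ref{c:add} gives
\begin{equation}\label{e:merge}
\cP\in E,\quad\cR\subset W\setminus\cP\quad\Longrightarrow\quad\cP\cup\cR\in A_{k+j-\Delta(\cR)}.
\end{equation}
We claim also that
\begin{equation}\label{e:F}
F(\cP)\ge k-2C_1k/m\qquad\text{for all }\cP\in E.
\end{equation}
Let $\tau=\sqrt2M/m$ be the diameter of a tile. Take $z\in X^+$, say, and choose $z'\in\hat X$ within $\tau$ of $z$. By Lemma~\ref{l:fill}(a) we have $\dist(z,Y^+)\ge\dist(z',Y)-2\tau$, and so $D'_z\supset D(z',\dist(z',Y)-3\tau)$. By Lemma~\ref{l:fill}(b), the disc $D_{z'}$ contains more than $k$ points of $\cP$. Those not in $W\cap D'_z$ lie in the strip of the outline or in that of $\partial D_{z'}$. This proves~\eqref{e:F}.

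We next show that a process of intensity $j$ has a good chance of fitting the pattern. Let $\psi(\cR)=(2C_0)^{-\Delta(\cR)}$ if $\cR\subset W^+$, and $\psi(\cR)=0$ otherwise. Write the process $\cP$ of intensity $k$ as a union of independent processes $\cQ_1,\dots,\cQ_k$ of intensity $1$. With indices modulo $k$, put $\cR_i=\cQ_{i+1}\cup\dots\cup\cQ_{i+j}$. Given $\cP$, each $\cR_i$ is obtained by keeping points independently with probability $j/k$. By~\eqref{e:F} and Lemma~\ref{l:sample}, applied to $\cP\cap W$,
\[\E\bigl(\Delta(\cR_i)\mid\cP\bigr)\le2C_1j/m+O(\sqrt j)=O(\sqrt j)\qquad\text{for }\cP\in E.\]
On $E$ we also have $\cR_i\subset\cP\subset W^+$. Write $\E_j$ for expectation under $\Prb_j$. By~\eqref{e:finner}, and then Jensen's inequality conditional on $\cP$,
\[(\E_j\psi)^{k/j}\ge\E\prod_{i=1}^k\psi(\cR_i)^{1/j}\ge\Prb_k(E)\,e^{-O(\sqrt j)k/j}.\]
The function $\psi$ does not depend on the points in $W^+\setminus W$, a region of area $O(1/\sqrt j)$. Requiring this region to be empty, we obtain
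\begin{equation}\label{e:red}
\sum_{i=0}^j(2C_0)^{-i}\,\Prb_j\bigl(\cR\subset W,\ \Delta(\cR)=i\bigr)=e^{-j\area(W^+\setminus W)}\,\E_j\psi\ge e^{-O(\sqrt j)}\Prb_k(E)^{j/k}.
\end{equation}

Finally, superpose independent processes of intensities $k$ and $j$. For $0\le i\le j$, we get from~\eqref{e:merge} and Lemma~\ref{l:step} that
\[\Prb_k(E)\,\Prb_j\bigl(\cR\subset W,\ \Delta(\cR)=i\bigr)\le p(k+j,k+j-i)\le C_0^i\,p(k+j).\]
Multiply by $(2C_0)^{-i}$ and sum over $i$. By~\eqref{e:red} this gives $2p(k+j)\ge e^{-O(\sqrt j)}\Prb_k(E)^{1+j/k}$, and the lemma follows from~\eqref{e:popular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ratio}]
Increase $k_0$ so that $k_0\ge j_0$. Let $a(k)=-\log p(k)$ and $u(k)=a(k)/k$. The last two lemmas say that, for $j_0\le j\le k$,
\begin{equation}\label{e:sandwich}
j\,u(j)-O(\sqrt j)\le a(k+j)-a(k)\le j\,u(k)+O(\sqrt j).
\end{equation}
For $j<j_0$, both the right-hand inequality and the theorem follow from Lemma~\ref{l:step}.

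The right-hand inequality gives $u(k')\le u(k)+O(k^{-1/2})$ for $k\le k'\le2k$. Summing over dyadic ranges extends this to all $k'\ge k$. So $u(k)$ converges to a limit $\alpha\le u(k)+O(k^{-1/2})$, and $b\le\alpha\le81$ by Lemma~\ref{l:crude}. The left-hand inequality with $j=k$ gives $u(2k)\ge u(k)-O(k^{-1/2})$, and iterating this gives $\alpha\ge u(k)-O(k^{-1/2})$. Thus $a(k)=\alpha k+O(\sqrt k)$. With $c_d=1/\alpha$, this proves the theorem for $j>k$. Substituting it into~\eqref{e:sandwich} proves the theorem for $j_0\le j\le k$.
\end{proof}

For all $k,k+j\ge k_0$, with $j$ of either sign, we now have
\begin{align}
\log\Lambda_d(k)&=\tfrac d2\log n-k/c_d+O(\sqrt k),\label{e:abs}\\
\log\Lambda_d(k+j)&=\log\Lambda_d(k)-j/c_d+O\bigl(\sqrt{|j|}\bigr).\label{e:rel}
\end{align}
It remains to compare the constants $c_d$ with $c_*$. For the corner we adapt the construction with concentric discs from~\cite{BBSW1}.

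\begin{lemma}\label{l:constants}
We have $c_2=c_*$, $c_1<2c_*$ and $c_0>c_*$.
\end{lemma}
\begin{proof}
Theorem~\ref{t:global} and~\eqref{e:abs} show that $c_*=\max\{c_2,c_1/2\}$. Walters~\cite[Theorem~1]{W} proved that, for $k>0.272\log n$, whp every vertex within distance $\log n$ of the boundary of $S_n$ lies in the giant component. If $c_1/2>0.28$, then $\Lambda_1(\lfloor0.28\log n\rfloor)\to\infty$. As in the proof of Theorem~\ref{t:global}, some box of type $1$ would then whp contain a small component, contradicting this result. So $c_1/2\le0.28<0.3043\le c_*$, and $c_2=c_*$.

Now let $y_1=(1.36,0)$ and $y_2=(0,1.36)$, and define $f$ on $U$ by
\[f(z)=\begin{cases}
4.1&\text{if }\|z\|\le0.56,\\
0&\text{if }0.56<\|z\|<1.36,\\
2&\text{if $\|z\|\ge1.36$ and }z\in D(y_1,0.8)\cup D(y_2,0.8),\\
1&\text{otherwise.}\end{cases}\]
The inner quarter-disc has diameter less than $0.8$, and the integral of $f$ over it exceeds $1$. For $y\in U$ with $\|y\|=1.36$, the region $D(y,0.8)\setminus D(0,1.36)$ has area at least $0.32\pi>1$. Any part of it beyond an axis reflects in that axis to a part where $f=2$. So the integral of $f$ over $U\cap D(y,0.8)$ is at least $0.32\pi$.

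Take a Poisson process of intensity $kf$, and let $X$ be its set of points in the inner quarter-disc. For any other point $w$ of the process, $D_w$ contains $D(y,0.8)$ with $y=1.36w/\|w\|$. By compactness, each of these discs contains one of finitely many regions on which the integral of $f$ exceeds $1$. So $A^0_k$ holds whp as $k\to\infty$, by the law of large numbers. The log-likelihood ratio of this process with respect to $\Prb_k$ is whp $(I+o(1))k$, where $I=\int_U(f\log f-f+1)$. Hence $p_0(k)\ge e^{-(I+o(1))k}$.

The region where $f=2$ has the same area as $D(y_1,0.8)\setminus D(0,1.36)$. This is at most $(\frac\pi3+\frac{\sqrt3}2)0.8^2$, since $D(0,1.36)$ contains a disc of radius $0.8$ with $y_1$ on its boundary. Therefore
\[I\le\tfrac\pi4(1.36)^2+\tfrac\pi4(0.56)^2(4.1\log4.1-4.1)+\bigl(\tfrac\pi3+\tfrac{\sqrt3}2\bigr)(0.8)^2(2\log2-1)<2.35.\]
So $c_0>0.425$, whereas $c_*\le0.4125$ by~\cite[Theorem~2]{W}.
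\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tails}]
We have $\Lambda(k_0)=\Omega(n)$ and $\Lambda(\lfloor n/M^2\rfloor)=e^{-\Omega(n)}$. So, if $C$ is large, Theorem~\ref{t:global} places $k_n(\eps)$, $\mu_n$ and $k_n(1-\eps)$ in $(k_0,n/M^2]$. By~\eqref{e:rel}, consecutive values of $\Lambda$ are within a constant factor of each other. Hence $\Lambda(k_n(q))=\Theta(\log(1/q))$ for $q=\eps,\frac12,1-\eps$.

For $q=1/2$, this and~\eqref{e:abs} give $\max_d(\frac d2\log n-\mu_n/c_d)=O(\sqrt{\mu_n})$. The first formula now follows from Lemma~\ref{l:constants}. Put $b_d=-\log\Lambda_d(\mu_n)$. By~\eqref{e:abs},
\begin{equation}\label{e:bd}
c_db_d=(c_*-dc_d/2)\log n+O\bigl(\sqrt{\log n}\bigr)\qquad(d=0,1),
\end{equation}
and both coefficients of $\log n$ are positive. Since $\Lambda(\mu_n)=\Theta(1)$, it follows that $b_2=O(1)$.

We always have $\Lambda_0\le1$. Also $\Lambda_1=O(\sqrt{\Lambda_2})$, by~\eqref{e:abs} and because $c_1<2c_*$. For $k_0\le k\le\mu_n$ we have $\Lambda_2(k)=\Omega(1)$ by~\eqref{e:rel}, and so $\Lambda(k)=\Theta(\Lambda_2(k))$. Thus $j=\mu_n-k_n(\eps)$ satisfies $\log L=j/c_*+O(\sqrt j+1)$. This gives the second formula.

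Finally, let $j=k_n(1-\eps)-\mu_n$. By~\eqref{e:rel} we have $-L=\max_d(-b_d-j/c_d)+O(\sqrt j+1)$. Hence $j=O(L)$, and
\[j=\max_dc_d(L-b_d)+O(\sqrt L).\]
Let $C'$ be a large constant. If $\log n\le C'L$, then the errors in~\eqref{e:bd} are $O(\sqrt L)$, and the third formula follows. If $\log n>C'L$, then the terms with $d=0,1$ are negative, both here and in that formula, so it follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L=\log(1/\eps)$ and
\[\gamma_*=\max\Bigl\{\frac{c_0-c_*}{c_*},\ \frac{c_1-c_*}{c_*-c_1/2}\Bigr\},\]
which is positive by Lemma~\ref{l:constants}. Suppose first that $n\ge CL$. The maximum in Theorem~\ref{t:tails} is always $O(L)$, and it equals $c_*L$ when $\log n\ge\gamma_*L$. If $n=\lceil\eps^{-\gamma}\rceil$ with $0<\gamma<\gamma_*$ and $\eps\to0$, then it exceeds $c_*L$ by at least a fixed positive multiple of $L$. As $\log L=O(\sqrt L)$, this proves all three assertions in this range.

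Now suppose that $n<CL$. The graph is complete unless it has more than $k$ vertices, which has probability at most $e^{(e-1)n-k}$. So $w_n(\eps)\le k_n(1-\eps)=O(L)$. If also $n\ge\eps^{-\gamma_*}$, then $L$ is bounded, and the asymptotic formula holds trivially.
\end{proof}

\section{The threshold for higher connectivity}
We show that allowing $t$ cut vertices multiplies the probability of a local obstacle by $(k/t)^te^{O(t)}$. The upper bound refines the deletion argument of~\cite[Section~4]{FRW}, by removing all the cut vertices at once. The lower bound comes from placing them in the empty region around a small component.

\begin{lemma}\label{l:cut}
There is a constant $C_2$ such that, for $k_0\le k\le n/M^2$ and $1\le t\le\delta k$,
\begin{align*}
\Prb(S_{n,k}\text{ is not $(t+1)$-connected})&\le(C_2k/t)^t\Lambda(k),\\
\Prb(S_{n,k}\text{ is $(t+1)$-connected})&\le\exp\bigl(-(k/(C_2t))^t\Lambda(k)\bigr).
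\end{align*}
\end{lemma}
\begin{proof}
Outside an event of probability $O(N^2e^{-100k})=O(\Lambda(k))$, every box is tame and no patch is poor. Suppose this is so, and that $S_{n,k}-T$ is disconnected for some $T$ with $|T|\le t$. By Lemma~\ref{l:small}, some component $X$ of $S_{n,k}-T$ lies in the core of a box $V$. Each remaining vertex keeps at least $k-t$ of its $k$ nearest neighbours, so $X$ and its complement form a $(k-t)$-split of $\cP\setminus T$. By Lemma~\ref{l:local}, $(\cP\cap V)\setminus T\in A_{k-t}$. For a box of type $d$, the Mecke formula and Lemma~\ref{l:step} bound the probability that such a $T$ exists by
\[\sum_{i=0}^t\frac{(M^2k)^i}{i!}\,p_d(k,k-t)\le(eC_0M^2k/t)^t\,p_d(k).\]
Summing over the boxes gives the first inequality.

For the second, fix $d$. By~\eqref{e:empty} there is a square $Q\subset U$ of constant area such that, with probability $\Omega(p_d(k))$, the process in $U$ is tame, belongs to $A^d_k$ and misses $Q$. Consider the event that $Q$ contains exactly $t$ points, and that the remaining points form a tame set in $A^d_k$. Its probability is
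\[\Omega(p_d(k))\,\frac{(k\area Q)^t}{t!}.\]
Suppose that it occurs in some box, and let $T$ be the set of these $t$ points. By Lemma~\ref{l:local}, the $k$-nearest neighbours graph on $\cP\setminus T$ is disconnected. Hence so is its spanning subgraph $S_{n,k}-T$. Now use $\Omega(N^d)$ disjoint boxes, choosing $d$ to maximise $\Lambda_d(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sconn}]
Put $t=s-1$. By~\eqref{e:rel}, \eqref{e:bd} and the fact that $b_2=O(1)$, there is a constant $0<\beta<c_*/2$ such that
\[\log\Lambda(\mu_n+j)=-j/c_*+O\bigl(\sqrt{|j|}+1\bigr)\qquad\text{for }|j|\le\beta\log n.\]
For $k=\mu_n+j$ in this range we have $k=\Theta(\log n)$, and therefore
\begin{equation}\label{e:last}
\log\bigl((C_2^{\pm1}k/t)^t\Lambda(k)\bigr)=\sigma-j/c_*+O\bigl(t+\sqrt{|j|}\bigr).
\end{equation}
Let $j_\pm=\lfloor c_*\sigma\pm C_3(t+\sqrt\sigma)\rfloor$. Choose the constant $C_3$ so large that the right-hand side of~\eqref{e:last} is at most $-\sqrt\sigma$ at $j_+$ and at least $\sqrt\sigma$ at $j_-$. For $\eta<1/e$ we have
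\[\log\log n\le\sigma\le\eta\log(1/\eta)\log n.\]
So we may then choose $\eta$ small enough that $|j_\pm|\le\beta\log n$ and $t\le\delta(\mu_n+j_-)$. Since $\sigma\to\infty$, Lemma~\ref{l:cut} shows that whp $S_{n,\mu_n+j_+}$ is $s$-connected and $S_{n,\mu_n+j_-}$ is not.
\end{proof}

\end{document}
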